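\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\pf}{\noindent{\bf Proof.\ \,}}
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\FF}{\mathbb F}
\newcommand{\MM}{\mathbb M}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\refpp}[1]{(\ref{#1})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\centerline{Claude. Autonomous unpublished manuscript}
\begin{center}
{\Large\bf The Monster-invariant integral forms\\ of the Griess algebra}
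\end{center}

\begin{abstract}
We prove that the 196884-dimensional Griess algebra has a unique maximal Monster-invariant integral form, and we list all of its Monster-invariant integral forms. Applications include the classification of the positive definite unimodular lattices of least rank on which the Monster acts faithfully, together with their minimal vectors.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $B$ be the Griess algebra \cite{G}, the degree 2 part of the Moonshine vertex operator algebra (VOA) \cite{FLM}. Its automorphism group is the Monster $\MM$ \cite{T}. An integral form of $B$ is a lattice which is closed under the product. One wants to know which integral forms are invariant under $\MM$, and in particular whether there is a largest one. We answer both questions.

Two invariant forms are prominent in the literature. Norton's, described in \cite{C}, is spanned by the identity, the axes and the products of two axes. The other is the degree 2 part $E$ of Carnahan's self-dual integral form of the Moonshine VOA \cite{Ca}. Neither contains the other. Simon \cite{S} proved that each of the eight Norton--Sakuma algebras, and three further small algebras, has a unique maximal automorphism-invariant integral form. As far as we know, the question for $B$ itself has remained open.

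We show that every invariant integral form of $B$ lies in the ring obtained by adjoining the identity to $E$ \refpp{maximal}. The invariant forms are then parametrized by the solutions of a few congruences \refpp{list}. Most of the work goes into finding the invariant lattices in the 196883-dimensional representation. Up to scale there are six, one for each divisor of 12 \refpp{six}. The number 12 is bounded below by means of $E$, and above by means of the real and complex Leech lattices, which appear when we take fixed points of a 2-group and of a 3-group.

It follows that $\MM$ acts faithfully on just three positive definite unimodular lattices of rank 196884, and on none of smaller rank \refpp{unimodular}. Their minima are 12, 12 and 3, and each has a single pair of minimal vectors \refpp{minima}. For the six lattices of rank 196883 we only bound the minimum, and do not determine it.

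\section{Preliminaries}

\begin{de}\label{forms}
A lattice in a Euclidean space is the $\ZZ$-span of a basis. We write $X^*$ for the dual of the lattice $X$ and $\det X$ for its Gram determinant. The norm of a vector $x$ is $(x,x)$, and $(X,X)$ is the group generated by the inner products of vectors of $X$. An integral form of $B$ is a lattice $R$ in $B$ with $RR\le R$. We require neither that $R$ contain the identity nor that $(R,R)\le\ZZ$. Invariant means $\MM$-invariant, unless another group is named.
\end{de}

\begin{nota}\label{griess}
We take $B$ over $\RR$, with the product $xy=x_1y$ and the positive definite form given by $(x,y){\bf 1}=x_3y$. The product is commutative and $(xy,z)=(x,yz)$. Multiplication by $x$ is denoted $\ad x$. The Virasoro element $\omega$ has norm $12$, and $\iota:=\frac12\omega$ is the identity of $B$. The space $W:=\omega^\perp$ is absolutely irreducible of dimension $196883$, and $\pi$ is the orthogonal projection of $B$ on $W$.

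If a group $H$ acts on an abelian group $X$, then $X'$ is the subgroup generated by all $hx-x$, for $h\in H$ and $x\in X$. We call $X$ perfect if $X'=X$. The group is $\MM$ unless we say otherwise. Finally, $\ZZ_{(p)}$ is the localization of $\ZZ$ at the prime $p$, and $X_{(p)}:=\ZZ_{(p)}\otimes X$.
\end{nota}

The next four statements are quoted from the literature.

\begin{prop}\label{axes} {\rm (\cite{C}, \cite{Mi}, \cite{GMS})}
To each $2A$-involution $\tau$ of $\MM$ is attached, equivariantly, a vector $t\in B$, called its axis. We normalize it to be $32$ times a conformal vector of central charge $\frac12$, so that
$$t^2=64t,\qquad (t,t)=256,\qquad (t,\omega)=8.$$
The eigenvalues of $\ad t$ are $64,16,2,0$. The $64$-eigenspace is $\RR t$, and the $2$-eigenspace is the $(-1)$-eigenspace of $\tau$. If $t'$ is the axis of $\tau'$, then $(t,t')$ depends only on the class of $\tau\tau'$, as follows.
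\begin{center}\rm
\begin{tabular}{c|r|r}
class of $\tau\tau'$ & $(t,t')$ & number of $t'$, for fixed $t$\\ \hline
$1A$ & $256$ & $1$\\
$2A$ & $32$ & $27143910000$\\
$2B$ & $0$ & $11707448673375$\\
$3A$ & $13$ & $2031941058560000$\\
$3C$ & $4$ & $91569524834304000$\\
$4A$ & $8$ & $1102935324621312000$\\
$4B$ & $4$ & $1254793905192960000$\\
$5A$ & $6$ & $30434513446055706624$\\
$6A$ & $5$ & $64353605265653760000$
\end{tabular}
\end{center}
\end{prop}

\begin{prop}\label{traces} {\rm (Norton's trace formulas \cite{N}, \cite{Ma})}
For $x\in W$,
$$\tr(\ad x)=0,\qquad \tr\big((\ad x)^4\big)=216\,(x^2,x^2)+156\,(x,x)^2.$$
\end{prop}

\begin{prop}\label{degrees} {\rm (\cite{GS}, \cite{J})}
(i) A nontrivial irreducible representation of $\MM$ in characteristic $p$ has dimension at least $196883$ if $p\ge5$, and at least $196882$ if $p=2,3$.

(ii) In characteristic $3$, the least dimensions of faithful irreducible representations of $Co_1$ and $2.Co_1$ are $276$ and $24$. In characteristic $2$, those of $Suz$ and $3.Suz$ are $110$ and $12$. (Here the field is algebraically closed.)
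\end{prop}

\begin{thm}\label{carnahan} {\rm (\cite{Ca})}
The Moonshine VOA has an $\MM$-invariant form which is a VOA over $\ZZ$ and is positive definite and self-dual for the invariant bilinear form. In particular, its degree 2 part $E$ is an invariant integral form of $B$ with $E=E^*$ and $\omega\in E$.
\end{thm}

\begin{lem}\label{primitive}
We have $E\cap\RR\omega=\ZZ\omega$ and $(E,\omega)=\ZZ$. Also $\pi(E)=(E\cap W)^*$, and $\pi(E)/(E\cap W)$ is cyclic of order $12$.
\end{lem}
\pf If $\frac1j\omega\in E$ for a positive integer $j$, then $\frac1jL(0)$ preserves lattices in degrees 2 and 3, so $j=1$. The other statements are standard properties of a primitive vector of norm 12 in a unimodular lattice.
\eop

\begin{lem}\label{pairs}
Let $t,t'$ be the axes of $\tau,\tau'$.

(i) If $\tau\tau'\in2B$, then $tt'=0$.

(ii) If $\tau\tau'\in3A$ and $t'':=\tau t'$, then any two of $t,t',t''$ have inner product $13$. Moreover, $(tt',t)=(tt',t')=832$ and $(tt',tt')=11938$.
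\end{lem}
\pf For any two axes, $(tt',t')=(t,t'^2)=64(t,t')$. Since $\ad t$ is positive semidefinite, this gives (i).

In (ii), the three axes belong to the three involutions of $\langle\tau,\tau'\rangle\cong Sym_3$, whence the first statement. The component of $t'$ in the $64$-eigenspace of $\ad t$ has norm $169/256$. Its component in the $2$-eigenspace is $\frac12(t'-t'')$, of norm $243/2$. The polynomial $\lambda^2-16\lambda$ takes the values $3072,0,-28,0$ at $64,16,2,0$. Therefore
$$(tt',tt')=16\cdot832+3072\cdot\tfrac{169}{256}-28\cdot\tfrac{243}2=11938.$$
\eop

\section{Invariant lattices in dimension 196883}

We study lattices through the composition factors of their reductions, as in \cite{P}. The general lemmas which we need are proved in the Appendix.

\begin{nota}\label{lambda}
Let $\Lambda$ be the $\ZZ$-span of all differences of axes. Set
$$T:=\{w\in W\mid gw-w\in\Lambda\text{ for all }g\in\MM\}.$$
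\end{nota}

\begin{lem}\label{derived}
(i) $\Lambda$ is a perfect lattice in $W$ and $(\Lambda,\Lambda)=\ZZ$.

(ii) If $X$ is an invariant lattice in $B$ or in $W$, then $X'=c\Lambda$ for a unique real number $c>0$.

(iii) If $X$ is also unimodular, then $X'=\Lambda$.
\end{lem}
\pf (i) The $\ZZ$-span $A$ of the axes has integral inner products, so is discrete. Since $\MM$ is transitive on the axes, $\Lambda=A'$, which is perfect by \refpp{twice}. It is a nonzero invariant subgroup of $W$, so it spans $W$. A $2B$-pair gives $(t-t',t-t')=512$, and \refpp{pairs}(ii) gives $(t-t',t-t'')=243$. Hence $(\Lambda,\Lambda)=\ZZ$.

(ii) For the same reasons, $X'$ is a perfect lattice in $W$. The rational spans of $X'$ and $\Lambda$ afford the same character, so they are isomorphic. An isomorphism extends to an endomorphism of $W$, which is a scalar. After rescaling, we may therefore assume that $X'$ and $\Lambda$ are commensurable. By \refpp{degrees}(i) and \refpp{unique}, their localizations are proportional at every prime. They are equal at all but finitely many primes, so $X'$ is a multiple of $\Lambda$.

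(iii) We have $c^2\ZZ=(X',X')\le\ZZ$. Let $p$ be a prime. A finite group of automorphisms of $X$ which is trivial on $X/pX$ is a $p$-group. So $\MM$ acts nontrivially on $X/pX$, and by \refpp{twice} there is a nontrivial composition factor. By \refpp{degrees}(i), the image of $X'$ in $X/pX$ has dimension at least $196882$. This is too large for a totally isotropic subspace of the nondegenerate space $X/pX$. Thus no prime divides $c^2$.
\eop

\subsection{About two local subgroups}

\begin{nota}\label{local}
The centralizers in $\MM$ of elements of classes $2B$ and $3B$ have the shapes $2^{1+24}.Co_1$ and $3^{1+12}.2.Suz$. We use the first at the prime $p=3$ and the second at $p=2$, according to the following table.
\begin{center}\rm
\begin{tabular}{c|c|c|c|c|c}
$p$ & $Q$ & $H$ & $\mathfrak o$ & $n$ & $\dim W^Q$\\ \hline
$3$ & $2^{1+24}$ & $Co_1$ & $\ZZ$ & $24$ & $299$\\
$2$ & $3^{1+12}$ & $Suz$ & $\ZZ[e^{2\pi i/3}]$ & $12$ & $143$
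\end{tabular}
\end{center}
Let $\Gamma$ be the real, respectively complex, Leech lattice. It is free of rank $n$ over $\mathfrak o$. It has a symmetric, respectively hermitian, form which is unimodular at $p$ and is preserved by $2.Co_1$, respectively $6.Suz$ {\rm\cite{CS}}.

The centralizer acts on the fixed space $W^Q$ through $H$. The character of this action is that of $H$ acting by conjugation on the self-adjoint $\mathfrak o$-linear endomorphisms of $\QQ\otimes\Gamma$ of trace $0$. See {\rm\cite{G}, \cite{C}} for the first case and {\rm\cite{LPWW}, \cite{Atlas}} for the second.
\end{nota}

\begin{lem}\label{matrices}
In either case of \refpp{local}, let $S$ be the set of self-adjoint $\mathfrak o$-linear endomorphisms of $\Gamma_{(p)}$, with the form $\tr(ab)$. Then $S$ is a unimodular $\ZZ_{(p)}$-lattice, the identity $I$ is a primitive vector of norm $n$, and $I$ spans the fixed points of $H$ on $S/pS$.
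\end{lem}
\pf The trace form on $\End_{\mathfrak o}(\Gamma_{(p)})$ is unimodular. If $p=3$, then $S$ is an orthogonal summand, because 2 is a unit. If $p=2$, then $\End_{\mathfrak o}(\Gamma_{(p)})=\mathfrak o\otimes S$, because $\mathfrak o$ is unramified at 2. So $S$ is unimodular. Clearly $I\notin pS$ and $\tr(I^2)=n$.

The group $2.Co_1$, respectively $3.Suz$, acts on $\Gamma/p\Gamma$, and its center acts faithfully by scalars. By \refpp{degrees}(ii), this module is absolutely irreducible over the field $\mathfrak o/p\mathfrak o$. A fixed point in $S/pS$ is therefore a scalar. Being self-adjoint, it lies in $\FF_pI$.
\eop

\begin{prop}\label{twelve}
The order of $T/\Lambda$ divides $12$.
\end{prop}
\pf The sum of the elements of $\MM$ kills $W$, so $|\MM|T\le\Lambda$ and $T/\Lambda$ is finite. Its $p$-part is $(\QQ\Lambda/\Lambda_{(p)})^{\MM}$.

Let $p\ge5$. The module $\Lambda/p\Lambda$ is perfect, so has a nontrivial composition factor. By \refpp{degrees}(i) it is irreducible. Thus $\frac1p\Lambda/\Lambda$ has no nonzero fixed point, and $T/\Lambda$ has no element of order $p$.

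Let $p=2$ or $3$, and use \refpp{local}. Set $U:=(\QQ\Lambda)^Q$ and $X:=U\cap\Lambda_{(p)}$. As $|Q|$ is prime to $p$, averaging over $Q$ shows that $(\QQ\Lambda/\Lambda_{(p)})^Q=U/X$. Hence the $p$-part of $T/\Lambda$ embeds in $(U/X)^H$. Comparing characters, we identify $U$ with the orthogonal complement of $I$ in $\QQ S$. Since $276>299/2$ and $110>143/2$, the hypotheses of \refpp{modulus} follow from \refpp{degrees}(ii) and \refpp{matrices}. So the 3-part of $|T/\Lambda|$ divides 24 and the 2-part divides 12.
\eop

\subsection{The six lattices}

\begin{thm}\label{six}
(i) $\Lambda=E\cap W$ and $\Lambda^*=\pi(E)=T$. The group $\Lambda^*/\Lambda$ is cyclic of order $12$.

(ii) For a positive divisor $d$ of $12$, let $\Lambda_d/\Lambda$ be the subgroup of order $d$ in $\Lambda^*/\Lambda$. The invariant lattices in $W$ are the $c\Lambda_d$ with $c>0$, and the pair $(c,d)$ is determined by the lattice. We have $\Lambda_d^*=\Lambda_{12/d}$ and $\det\Lambda_d=12/d^2$.
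\end{thm}
\pf (i) By \refpp{derived}(iii), $E'=\Lambda$. Since $g\pi(x)-\pi(x)=gx-x$, we get
$$\Lambda\le E\cap W\le\pi(E)\le T.$$
The middle index is 12 by \refpp{primitive}. By \refpp{twelve}, the outer two containments are equalities. Now apply \refpp{primitive} again.

(ii) The action on $T/\Lambda$ is trivial, so each $\Lambda_d$ is invariant and $\Lambda_d'=\Lambda$. If $X$ is an invariant lattice and $X'=c\Lambda$, then $c\Lambda\le X\le cT$, whence $X=c\Lambda_d$ for a unique $d$. The last statements follow from (i) by comparing indices.
\eop

\section{Invariant integral forms}

\begin{nota}\label{order}
Set $\OO:=E+\ZZ\iota$. This is an invariant integral form. By \refpp{primitive}, it contains $E$ with index $2$, and $\OO\cap\RR\iota=\ZZ\iota$.
\end{nota}

If $x$ belongs to an integral form, then $\ad x$ is represented by an integer matrix. Simon \cite{S} makes systematic use of this fact. We need it for a particular vector.

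\begin{lem}\label{fourth}
Let $x=t-t'$ for a $3A$-pair of axes. Then $\tr\big((\ad x)^4\big)$ is $16$ times an odd integer.
\end{lem}
\pf We have $(x,x)=486$ and $x^2=2y$, where $y=32t+32t'-tt'$. By \refpp{pairs}(ii), $(y,y)\in\ZZ$. So \refpp{traces} gives
$$\tr\big((\ad x)^4\big)=864\,(y,y)+156\cdot486^2=16\,\big(54\,(y,y)+39\cdot243^2\big).$$
\eop

\begin{thm}\label{maximal}
Every invariant integral form of $B$ is contained in $\OO$.
\end{thm}
\pf Let $R$ be such a form and write $R'=k\Lambda$ with $k>0$ \refpp{derived}. Then $k\Lambda\le R$ and $\pi(R)\le kT=k\Lambda^*$. We first prove that $k$ is an integer.

Let $t,t'$ be a $2B$-pair and $x:=t-t'\in\Lambda$. By \refpp{pairs}(i), $x^2=64(t+t')$. This is not a multiple of $\iota$, since $\frac1{64}(t+t')$ is an idempotent of norm $\frac18$. So there is $z\in\Lambda$ with $(x^2,z)\ne0$, and this number is an integer because $\Lambda\le E$. From $k^2\pi(x^2)\in k\Lambda^*$ we get $k(x^2,z)\in\ZZ$. Thus $k$ is rational. Also $(kx)t=64k\,t$, so $64k$ is an algebraic integer. Therefore $64k\in\ZZ$.

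Now take $x$ as in \refpp{fourth} and put $A:=\ad(kx)$. Since $A$ is represented by an integer matrix, $\tr(A^4)\equiv\tr(A)=0\pmod2$. By \refpp{fourth}, $16k^4$ has positive 2-adic valuation. So the denominator of $k$ is odd, and $k\in\ZZ$.

It follows that $\pi(R)\le\Lambda^*=\pi(E)$. Given $r\in R$, write $r=y+\beta\iota$ with $y\in E$ and $\beta\in\RR$. Then $\ad r=\ad y+\beta$. The eigenvalues of $\ad r$ and $\ad y$ are algebraic integers, hence so is $\beta$. Their traces are integers, so $\beta$ is rational. We conclude that $\beta\in\ZZ$ and $r\in\OO$.
\eop

\begin{nota}\label{parameters}
For a positive divisor $d$ of $12$, set
$$E_d:=\{x\in E\mid (x,\omega)\in\tfrac{12}d\ZZ\},\qquad i_d(x):=\tfrac d{12}(x,\omega).$$
By \refpp{primitive} and \refpp{six}, $i_d$ maps $E_d$ onto $\ZZ$ with kernel $\Lambda$, and $i_d(\omega)=d$. Also $\pi(E_d)=\Lambda_d$ and $E_d=E\cap\pi^{-1}(\Lambda_d)$. For a positive integer $k$, set
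$$\OO(k,d):=\ZZ\iota+kE_d=\OO\cap\pi^{-1}(k\Lambda_d).$$
Let $m$ be a positive integer and let $s\in\ZZ/m\ZZ$ satisfy $ds=2k$. Since $\ZZ\iota\cap kE_d$ is generated by $2k\iota=k\omega$, there is an additive map
$$h:\OO(k,d)\to\ZZ/m\ZZ,\qquad h(a\iota+kx):=a+s\,i_d(x)\quad(a\in\ZZ,\ x\in E_d).$$
Its kernel is denoted $R(k,d,m,s)$.
\end{nota}

\begin{thm}\label{list}
The invariant integral forms of $B$ are the lattices $R(k,d,m,s)$ for which
$$d\mid12,\qquad 6\mid kd,\qquad ds\equiv2k\quad\text{and}\quad\tfrac{kd}6\,s\equiv s^2\equiv0\pmod m.$$
Different quadruples give nonisomorphic rings. The forms which contain the identity are the $\OO(k,d)$ with $d\mid12$ and $6\mid kd$.
\end{thm}
\pf We first list the invariant lattices $R\le\OO$. We have $R'=k\Lambda\le\OO'=\Lambda$, so $k$ is an integer, and $\pi(R)=k\Lambda_d$ for some $d$ by \refpp{six}. Hence $R+\ZZ\iota=\OO(k,d)$. If $R\cap\ZZ\iota=m\ZZ\iota$, there is a unique additive map $h:\OO(k,d)\to\ZZ/m\ZZ$ with kernel $R$ and $h(\iota)=1$. It kills $k\Lambda$, so it has the shape in \refpp{parameters} for a unique $s$. Conversely, the kernel of such a map is an invariant lattice, from which $k,d,m,s$ are recovered in this way.

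By \refpp{maximal}, it remains to decide when $R$ is closed under the product. This happens if and only if $R+\ZZ\iota$ is closed and has $R$ as an ideal, that is, if and only if $\OO(k,d)$ is closed and $h$ is multiplicative.

Let $x,y\in E_d$. The product $(kx)(ky)$ lies in $\OO$, so it lies in $\OO(k,d)$ just when $\pi(kxy)\in\Lambda_d$. Since $kxy\in E$, this means $kxy\in E_d$. Now
$$(kxy,\omega)=2k(x,y),\qquad (E_d,E_d)=(\Lambda,\Lambda)=\ZZ.$$
So $\OO(k,d)$ is closed if and only if $\frac{12}d$ divides $2k$, that is, $6\mid kd$. In that case,
$$h\big((kx)(ky)\big)=\tfrac{kd}6\,s\,(x,y),\qquad h(kx)\,h(ky)=s^2\,i_d(x)\,i_d(y).$$
If these agree for all $x,y\in\Lambda$, then $\frac{kd}6s=0$. Agreement for $x=y$ with $i_d(x)=1$ then gives $s^2=0$. The two conditions are plainly sufficient.

A ring isomorphism between two integral forms extends to an automorphism of $B$. This lies in $\MM$ \cite{T}, so it preserves every invariant form. Finally, $\iota\in R$ if and only if $m=1$.
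\eop

\subsection{An application to unimodular lattices}

\begin{nota}\label{three}
Fix $x_0\in E$ with $(x_0,\omega)=1$. We have $\OO^*=E_6$, and $\OO/E_6$ is a four-group. The three intermediate lattices are
$$E=E_6+\ZZ x_0,\qquad F:=E_6+\ZZ(x_0+\iota),\qquad N:=E_6+\ZZ\iota.$$
The adjoined vectors have integral norms, so all three lattices are unimodular. In the notation \refpp{parameters}, they are $R(1,12,2,0)$, $R(1,12,2,1)$ and $\OO(1,6)$.
\end{nota}

\begin{thm}\label{unimodular}
Let $\MM$ act faithfully by isometries on a positive definite unimodular lattice $X$ of rank at most $196884$. Then $X$ is equivariantly isometric to exactly one of $E$, $F$, $N$. The only unimodular invariant integral forms of $B$ are $E$ and $N$.
\end{thm}
\pf By the character table \cite{Atlas}, we may assume that $X$ is an invariant lattice in $W$ or $B$. By \refpp{derived}(iii), $X'=\Lambda$, so $X\cap W=\Lambda_d$ for some $d$. Its determinant $12/d^2$ is an integer, whence $d=1$ or $2$. As this determinant is not 1, $X$ spans $B$. The lattice $X\cap\RR\omega$ has the same determinant, so it is $\ZZ\omega$ or $\ZZ\iota$, respectively.

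Put $w:=\pi(x_0)=x_0-\frac1{12}\omega$, a generator of $\Lambda^*/\Lambda$. Since $X$ is unimodular, it projects onto the duals of $X\cap W$ and $X\cap\RR\omega$. Therefore
$$X=\Lambda+\ZZ\omega+\ZZ(w+\tfrac u{12}\omega),\quad u\in\{1,5,7,11\},$$
or
$$X=\Lambda_2+\ZZ\iota+\ZZ(2w\pm\tfrac13\iota).$$
An equivariant isometry of $B$ is $\pm1$ on $W$ and $\pm1$ on $\RR\omega$. So these six lattices fall into three classes, namely $u\in\{1,11\}$, $u\in\{5,7\}$, and the last pair. They contain $E$, $F$ and $N$, respectively.

A unimodular invariant integral form lies in $\OO$ by \refpp{maximal}, so it contains $\OO^*$ and is one of $E,F,N$. By \refpp{list}, $E$ and $N$ are closed under the product and $F$ is not.
\eop

\section{About short vectors}

We compare the second and fourth moments of a lattice vector against the axes. This is Venkov's method \cite{V}. The axes do not form a spherical 4-design, so we first have to bound the fourth moment.

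\begin{nota}\label{moments}
We write $\av$ for the average over all axes $t$. For $v\in W$, irreducibility of $W$ gives $\av\,(v,t)=0$ and $\av\,(v,t)^2=\sigma(v,v)$. Since $\pi(t)=t-\frac23\omega$ has norm $752/3$,
$$\sigma=\frac{752}{3\cdot196883}=\frac{16}{12567}.$$
We also set $q(v):=(\pi(v^2),\pi(v^2))$.
\end{nota}

\begin{lem}\label{qmax}
On the unit sphere of $W$, the function $q$ is not constant, and it attains its maximum in the direction of $\pi(t)$, for any axis $t$.
\end{lem}
\pf Let $f\ne0,\iota$ be an idempotent, of norm $\nu=(f,\iota)$. Then $\pi(f)=f-\frac\nu3\iota$ has norm $\nu(1-\frac\nu3)$, and $\pi(\pi(f)^2)=(1-\frac{2\nu}3)\pi(f)$. At the unit vector in the direction of $\pi(f)$, the value of $q$ is therefore
$$\varphi(\nu):=\frac3{\nu(3-\nu)}-\frac43.$$
The vector $2f$ is a conformal vector of central charge $8\nu$ in a positive definite VOA \cite{Mi}. Hence $8\nu\ge\frac12$ \cite{FQS}. The same applies to $\iota-f$, so $\frac1{16}\le\nu\le3-\frac1{16}$ and $\varphi(\nu)\le\varphi(\frac1{16})$. The idempotent $\frac1{64}t$ has $\nu=\frac1{16}$.

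Let $\mu$ be the maximum of $(v^2,v)$ on the unit sphere of $W$. By Banach's theorem \cite{B}, a symmetric trilinear form on a Euclidean space attains its norm on the diagonal. So $q\le\mu^2$ on the sphere. At a point where $(v^2,v)=\mu$, Lagrange's condition gives $v^2=\mu v+\frac13\iota$. Then $\RR\iota+\RR v$ is an algebra isomorphic to $\RR\times\RR$, so $v$ is proportional to $\pi(f)$ for an idempotent $f\neq 0,\iota$. Thus $\mu^2=q(v)\le\varphi(\frac1{16})$.

Finally, $\varphi(\frac1{16})>15$, whereas $q(x)/(x,x)^2=23/3$ when $x$ is the difference of a $2B$-pair of axes.
\eop

\begin{lem}\label{quartics}
The invariant quartic forms on $W$ are spanned by $(v,v)^2$ and $q(v)$.
\end{lem}
\pf The symmetric square of $W$ is a sum of four absolutely irreducible modules, of dimensions $1$, $196883$, $842609326$ and $18538750076$ \cite{Atlas}. So the invariant polynomials $P(u,v)$ of bidegree $(2,2)$ form a space of dimension 4. Setting $u=v$ maps this space onto the invariant quartic forms. The kernel contains
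$$P_1=(u,u)(v,v)-(u,v)^2,\qquad P_2=(u^2,v^2)-(uv,uv).$$
The expression $P_2$ is unchanged if we add multiples of $\iota$ to $u$ and $v$. Take $u=\pi(t)$ and $v=\pi(t')$, and use \refpp{pairs}. For a $2B$-pair, $P_2=0\ne P_1$. For a $3A$-pair, $P_2=4096\cdot13-11938\ne0$. So $P_1$ and $P_2$ are independent, and the image has dimension at most 2. The two given forms are independent by \refpp{qmax}.
\eop

\begin{lem}\label{kurtosis}
For $v\in W$, $\av\,(v,t)^4\le7.47\,\sigma^2(v,v)^2$.
\end{lem}
\pf For $v\neq 0$ let $K(v):=\av\,(v,t)^4\big/\big(\sigma^2(v,v)^2\big)$. By \refpp{quartics}, $K=a+bq$ on the unit sphere, for constants $a,b$. If $v=\pi(t')$ for an axis $t'$, then $(v,t)=(t',t)-\frac{16}3$. The table in \refpp{axes} gives
$$0.759<\av\,(v,t)^4<0.760,\qquad\sigma(v,v)=\tfrac{12032}{37701}.$$
So $7<K(v)<7.47$. The mean of $K$ over the sphere is $3\cdot196883/196885<3$. In view of \refpp{qmax}, $b>0$ and $K$ is largest in the direction of $\pi(t')$.
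\eop

\begin{thm}\label{gap}
Every nonzero vector of $\Lambda^*$ has norm greater than $105$.
\end{thm}
\pf Let $t$ be an axis. Then $\pi(t)\in T=\pi(E)$, say $\pi(t)=\pi(y)$ with $y\in E$. Comparing norms, we get $752/3\equiv-(y,\omega)^2/12\pmod\ZZ$. So $(y,\omega)$ is even and $6\pi(t)\in\Lambda$.

Let $0\ne v\in\Lambda^*$. The numbers $(v,t)$ are all congruent modulo $\ZZ$ to one number $\theta\in\{0,\frac16,\dots,\frac56\}$. If $\theta\ne0$, we average the inequality
$$\big((v,t)-\theta\big)\big((v,t)-\theta+1\big)\ge0$$
and obtain $\sigma(v,v)\ge\theta(1-\theta)\ge\frac5{36}$. Hence $(v,v)>109$. If $\theta=0$, then $(v,t)^2\le(v,t)^4$ for all $t$. By \refpp{kurtosis},
$$(v,v)\ge\frac1{7.47\,\sigma}>105.$$
\eop

\begin{coro}\label{minima}
In any invariant integral form of $B$, and in $F$, the vectors of norm at most $105$ are integer multiples of $\iota$. The lattices $E$ and $F$ have minimum $12$, attained only at $\pm\omega$. The lattices $N$ and $\OO$ have minimum $3$, attained only at $\pm\iota$.
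\end{coro}
\pf All these lattices lie in $\OO$, and $\pi(\OO)=\Lambda^*$. Apply \refpp{gap}. The line $\RR\iota$ meets $E$ and $F$ in $\ZZ\omega$, and it meets $N$ and $\OO$ in $\ZZ\iota$.
\eop

\section{Final Remarks}

\subsection{About the known forms}

Norton's form contains $\iota$ and has integral inner products \cite{C}. The form $E$ does not contain $\iota$, and $(E,\iota)=\frac12\ZZ$. This is why neither contains the other. By \refpp{maximal}, their sum is the ring $\OO$, so neither of them is maximal. Note that $(\OO,\OO)=\frac12\ZZ$.

\subsection{About the minimum in dimension 196883}

By \refpp{gap}, the minimum of $\Lambda^*$ is greater than 105, and it is at most $752/3$, the norm of a projected axis. The minimum of $\Lambda$ is at most 448, the norm of the difference of a $2A$-pair. We do not know whether either upper bound is the true value.

\appendix

\section{Appendix: about perfect lattices}

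In this appendix, $H$ is a finite group equal to its commutator subgroup, and $X'$ is formed with respect to $H$ \refpp{griess}.

\begin{lem}\label{twice}
For every $H$-module $X$, we have $X''=X'$. In particular, if $H$ acts trivially on the factors of a finite filtration of $X$, it acts trivially on $X$.
\end{lem}
\pf For $x\in X$, the map $h\mapsto hx-x$ is a homomorphism from $H$ to the abelian group $X'/X''$. It is therefore zero. In the presence of the filtration, iterating $X\mapsto X'$ eventually gives 0, so $X'=0$.
\eop

\begin{lem}\label{unique}
Let $U$ be a finite dimensional $\QQ H$-module and $p$ a prime. Assume that every nontrivial irreducible $\FF_pH$-module has dimension greater than $\frac12\dim U$. Then any two perfect $H$-invariant $\ZZ_{(p)}$-lattices in $U$ are proportional.
\end{lem}
\pf Call them $X$ and $Y$, and rescale so that $Y\le X$ and $Y\not\le pX$. A nonzero perfect module has no nonzero trivial quotient. So the image of $Y$ in $X/pX$ has dimension greater than $\frac12\dim U$. The same would hold for the perfect module $X/(Y+pX)$ if it were nonzero, and this is impossible. By Nakayama's lemma, $X=Y$.
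\eop

\begin{lem}\label{modulus}
Let $H$ act by isometries on a unimodular $\ZZ_{(p)}$-lattice $S$ and fix a primitive vector $I$ whose norm is a positive integer $n$. Assume that $I$ spans $(S/pS)^H$, and that $U:=I^\perp\le\QQ S$ satisfies the hypothesis of \refpp{unique}. Then for every $H$-invariant $\ZZ_{(p)}$-lattice $X$ in $U$, the order of $(U/X)^H$ divides $n$.
\end{lem}
\pf Let $S_0:=S\cap U$ and let $Y$ be the projection of $S$ to $U$. Then $Y=S_0^*$ and $Y\cong S/\ZZ_{(p)}I$. Also $Y/S_0\cong\ZZ_{(p)}/n\ZZ_{(p)}$, with trivial action.

Suppose that $a\in S/pS$ is fixed modulo $\FF_pI$. By \refpp{twice}, applied to $\FF_pa+\FF_pI$, it is fixed, so $a\in\FF_pI$. Thus $(Y/pY)^H=0$. This has two consequences. First, $(U/Y)^H=0$, and hence $U^H=0$. Second, by duality $S_0/pS_0$ has no nonzero trivial quotient, so $S_0$ is perfect.

Since $U^H=0$, we have $|H|X\le X'$, so $X'$ is a lattice. It is perfect by \refpp{twice}. By \refpp{unique}, we may rescale $X$ so that $X'=S_0$. Define $Z\ge X$ by $Z/X=(U/X)^H$. Then $Z'\le X$, so
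$$Z'=Z''\le X'=S_0\le Y.$$
Thus $H$ fixes the image of $Z$ in $U/Y$, which forces $Z\le Y$. We now have $S_0\le X\le Z\le Y$, and $|Y:S_0|$ divides $n$.
\eop

\end{document}
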